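\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\begin{document}
\title[Smooth Derivations]{On Smooth Derivations of\\ Ergodic C*-Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Sakai's decomposition problem for ergodic actions of Lie groups on simple unital C*-algebras is solved. If the group is compact, every derivation defined on the smooth elements is the sum of a generator of the action and an approximately inner derivation. For non-compact groups this fails. One counterexample is given with a connected abelian group, and another with a nuclear algebra having a unique trace.
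\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper answers a question of Sakai about the derivations which can be defined on the smooth elements of a C*-dynamical system.

Let $\alpha$ be a strongly continuous action of a Lie group $G$ on a unital C*-algebra $A$, and let $A_\infty$ be the Fr\'echet *-algebra of smooth elements. Each $X$ in the Lie algebra $\g$ of $G$ gives a *-derivation $D_X$ of $A_\infty$. More generally, each $P$ in the enveloping algebra $U(\g_\C)$ gives an operator $D_P$. The action is \emph{ergodic} if its only fixed elements are the scalars. A derivation $\delta\colon A_\infty\to A$ is \emph{approximately inner} if there is a sequence $h_n\in A$ such that $\|\delta(y)-[h_n,y]\|\to0$ for each $y\in A_\infty$.

Suppose that $A$ is simple and $\alpha$ is ergodic. Sakai's problem \cite{S} (see also \cite{BEJ,B}) asks whether every *-derivation $\delta\colon A_\infty\to A$ has the form
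\begin{equation}\label{sakai}
\delta=D_X+\widetilde\delta,\qquad X\in\g,\quad\widetilde\delta\text{ approximately inner}.
\end{equation}

For compact abelian groups the answer is affirmative. This is a theorem of Bratteli, Elliott and Jorgensen \cite{BEJ}; for rotation algebras see also \cite{C}. The algebra is then spanned by unitary eigenvectors of the action, and a derivation can be computed one Fourier coefficient at a time. Already in this case $\widetilde\delta$ need not be inner. For $G=SU(2)$ the question disappears, because by Wassermann's classification \cite{W} only matrix algebras occur. Related results concern one-parameter groups \cite{Ki}, actions satisfying freeness conditions \cite{BK}, and derivations which commute with an ergodic action \cite{GJ}. We know of no published answer for a general compact group, or for non-compact groups.

For a non-abelian group there is in general no basis of unitary eigenvectors. The spectral subspaces may have irregular dimensions, and the action need not be free. We shall nevertheless prove \eqref{sakai} for every compact Lie group. The element $X$ is unique modulo the ideal $\n\subseteq\g$ of elements which act by inner derivations, so the *-derivations modulo the approximately inner ones form the space $\g/\n$. No classification of ergodic actions is used. We shall also show that compactness cannot be omitted.

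The proof attaches to $\delta$ an $A$-valued distribution $\varrho$ on $G$, which satisfies a commutation rule with the elements of $A$. For free actions such a map is defined by the translation map of the corresponding principal bundle. In that setting the map and its commutation rule appear in \cite[Lemma 2.1]{D}. Here we use an orthonormal basis of $A$ instead, and test $\varrho$ against the Poisson kernel of $G$. This amounts to averaging $\delta$ over an approximate diagonal, a device due to Johnson \cite{J}. As $\delta$ is unbounded, the error of the averaging need not tend to zero. It is, however, asymptotically a differential operator of fixed order. An algebraic argument in the manner of Kharchenko \cite{Kh} then reduces this order to one.

Section 2 introduces the distribution $\varrho$ and contains the necessary estimates. The decomposition theorem is proved in Section 3, and the counterexamples are constructed in Section 4. Section 5 records some consequences and a case which is left undecided. The appendix contains two preliminary facts about $A_\infty$, one of which is the automatic continuity of derivations.

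\section{Translation Distributions and Their Elementary Properties}

In this section and the next, $G$ is a compact Lie group, not necessarily connected, and $\alpha$ is ergodic. We assume that $A$ is infinite-dimensional, since all derivations of a matrix algebra are inner. The Haar measure is normalized, and the formula
$$\tau(y)1=\int_G\alpha_g(y)\,dg$$
defines a faithful state. We use the following theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS}: \emph{the state $\tau$ is a trace, and each irreducible representation of $G$ occurs in $A$ with multiplicity at most its dimension.} Thus $L^2(A,\tau)$ is contained in the regular representation. In particular $d=\dim G\geq1$.

Fix an $\Ad(G)$-invariant scalar product on $\g$, with an orthonormal basis $X_1,\dots,X_d$. For a unitary representation $\pi$ put $\Delta_\pi=-\sum_id\pi(X_i)^2$. Let $\Delta$ be this operator on $L^2(A,\tau)$, and let $E_\lambda$ be its eigenspaces. They are finite-dimensional invariant subspaces of $A_\infty$, and their algebraic sum $\A$ is the *-algebra of $G$-finite elements. By Weyl's law on $G$, the numbers $n_\lambda=\dim E_\lambda$ satisfy
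\begin{equation}\label{weyl}
\sum_\lambda(1+\lambda)^{-d}n_\lambda<\infty.
\end{equation}

If $(x_j)$ is an orthonormal basis of $E_\lambda$, then $\sum_jx_jx_j^*$ is invariant and has trace $n_\lambda$. Hence
\begin{equation}\label{row}
\sum_jx_jx_j^*=n_\lambda1.
\end{equation}
So the row $(x_j)$ has norm $n_\lambda^{1/2}$. It follows that
\begin{equation}\label{norms}
\|y\|\leq n_\lambda^{1/2}\|y\|_2,\qquad\Bigl\|\sum_jS(x_j)x_j^*\Bigr\|\leq n_\lambda\|S\|
\end{equation}
for each $y\in E_\lambda$ and each operator $S$ on the Hilbert space $E_\lambda$.

Let $y_\lambda$ denote the component of $y$ in $E_\lambda$. By \eqref{weyl} and \eqref{norms}, the topology of $A_\infty$ is given by the invariant norms
$$|y|_m=\sum_\lambda(1+\lambda)^m\|y_\lambda\|,\qquad m=0,1,2,\dots,$$
and $\A$ is dense in $A_\infty$. Let $\Lin_m$ be the Banach space of linear maps $T\colon A_\infty\to A$ which are bounded for $|\cdot|_m$. Every continuous linear map belongs to some $\Lin_m$. The norm of $\Lin_m$ can be computed on the separate spaces $E_\lambda$. Consequently, a bounded sequence in $\Lin_m$ which converges pointwise also converges in the norm of $\Lin_{m+1}$.

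The group acts isometrically on $\Lin_m$ by $g\cdot T=\alpha_gT\alpha_g^{-1}$. It acts on $C^\infty(G)$ by conjugation, $(g\cdot k)(g')=k(g^{-1}g'g)$.

\begin{lem}\label{casimir}
Let $\pi$ be a unitary representation on a finite-dimensional space $V$, and let $c=\|\Delta_\pi\|^{1/2}$. Then every eigenvalue $\mu$ of $\Delta_{\alpha\otimes\pi}$ on $E_\lambda\otimes V$ satisfies $|\sqrt\mu-\sqrt\lambda|\leq c$.
\end{lem}
\begin{proof}
If $\xi$ is a unit eigenvector, then $\sqrt\mu$ is the norm of the $d$-tuple
$$\bigl((D_{X_i}\otimes1)\xi\bigr)_i+\bigl((1\otimes d\pi(X_i))\xi\bigr)_i.$$
The first summand has norm $\sqrt\lambda$, and the second has norm at most $c$.
\end{proof}

For $k\in C^\infty(G)$ put $\alpha(k)=\int k(g)\alpha_g\,dg$. This operator preserves each $E_\lambda$. Integration by parts gives, for every integer $l\geq0$,
\begin{equation}\label{decay}
\|\alpha(k)|_{E_\lambda}\|\leq C_l(1+\lambda)^{-l}\|k\|_{C^{2l}}.
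\end{equation}
From now on $(x_j)$ is a union of orthonormal bases of all the spaces $E_\lambda$, and $\lambda_j$ is the eigenvalue of $x_j$.

\begin{defn}
The \emph{translation distribution} of a map $T\in\Lin_m$ is
$$\varrho_T(k)=\sum_jT\bigl(\alpha(k)x_j\bigr)x_j^*,\qquad k\in C^\infty(G).$$
The translation distribution of the inclusion $A_\infty\to A$ is denoted by $\nu$.
\end{defn}

Let $\mathcal R$ be the algebra of matrix coefficients of finite-dimensional unitary representations of $G$. For each $y\in\A$ there is a finite expansion
\begin{equation}\label{coact}
\alpha_g(y)=\sum_a\psi_a(g)y_a,\qquad\psi_a\in\mathcal R,\quad y_a\in\A.
\end{equation}

\begin{lem}\label{rho}
{\rm(i)} The series defining $\varrho_T(k)$ converges absolutely, and its sum does not depend on the choice of the bases. With $s=2(m+2d)$ we have
\begin{equation}\label{order}
\|\varrho_T(k)\|\leq C\|T\|_{\Lin_m}\|k\|_{C^s}.
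\end{equation}

{\rm(ii)} For each $g\in G$,
\begin{equation}\label{cov}
\alpha_g\bigl(\varrho_T(k)\bigr)=\varrho_{g\cdot T}(g\cdot k).
\end{equation}

{\rm(iii)} If $\delta\in\Lin_m$ is a derivation and $y$ is as in \eqref{coact}, then
\begin{equation}\label{comm}
\varrho_\delta(k)y=\sum_a\delta(y_a)\nu(k\psi_a)+\sum_ay_a\varrho_\delta(k\psi_a).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{norms}, the norms of the terms belonging to $E_\lambda$ add up to at most
$$\|T\|_{\Lin_m}(1+\lambda)^mn_\lambda^2\,\|\alpha(k)|_{E_\lambda}\|.$$
Now \eqref{order} follows from \eqref{weyl} and from \eqref{decay} with $l=m+2d$. The sum of these terms is unchanged by a unitary change of basis in $E_\lambda$. Passing to the basis $(\alpha_gx_j)$ and using $\alpha_g\alpha(k)\alpha_g^{-1}=\alpha(g\cdot k)$, we obtain \eqref{cov}.

To prove (iii), put $m_{ij}=\tau(x_i^*yx_j)$. We have the finite expansions
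$$yx_j=\sum_im_{ij}x_i,\qquad x_i^*y=\sum_jm_{ij}x_j^*.$$
Let $V\subseteq\A$ be a finite-dimensional invariant subspace containing $y$. The multiplication $V\otimes E_\lambda\to\A$ is equivariant. By Lemma~\ref{casimir}, there is a constant $c$ such that $m_{ij}=0$ unless $|\sqrt{\lambda_i}-\sqrt{\lambda_j}|\leq c$. Hence $\sum_j|m_{ij}|\,\|x_j\|$ grows at most polynomially in $\lambda_i$. In view of \eqref{decay}, the double series below converges absolutely, and
$$\varrho_\delta(k)y=\sum_{i,j}m_{ij}\,\delta\bigl(\alpha(k)x_i\bigr)x_j^*=\sum_j\delta\bigl(\alpha(k)(yx_j)\bigr)x_j^*.$$
Finally $\alpha(k)(yx_j)=\sum_ay_a\,\alpha(k\psi_a)x_j$, and the Leibniz rule gives \eqref{comm}.
\end{proof}

We now choose the test functions. Let $p_t$ be the heat kernel of $G$, so that $\int p_t(g)\pi(g)\,dg=\exp(-t\Delta_\pi)$ in every unitary representation. It is invariant under conjugation and is supported in the identity component. Let $|g|$ be the distance from $g$ to the unit element $e$. We use the standard Gaussian estimates \cite[Chapter V]{VSC}: for each $l$ there are constants $C_l,c_l>0$ such that
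\begin{equation}\label{gauss}
|\nabla^lp_t(g)|\leq C_l\,t^{-(d+l)/2}\exp(-c_l|g|^2/t),\qquad0<t\leq1.
\end{equation}
For $t\geq1$ each derivative of $p_t$ is bounded uniformly in $t$. The Poisson kernel
\begin{equation}\label{poisson}
q_\e=\frac{\e}{\sqrt{4\pi}}\int_0^\infty t^{-3/2}\exp(-\e^2/4t)\,p_t\,dt,\qquad\e>0,
\end{equation}
is smooth and invariant under conjugation. In a unitary representation $\pi$ it acts as $\exp(-\e\Delta_\pi^{1/2})$. By \eqref{row},
$$\nu(q_\e)=Z_\e1,\qquad Z_\e=\sum_\lambda n_\lambda\exp(-\e\sqrt\lambda)\geq1.$$

Let $\mathcal R_r\subseteq\mathcal R$ consist of the functions whose derivatives of order less than $r$ vanish at $e$.

\begin{lem}\label{conc}
{\rm(i)} For each $\psi\in\mathcal R$ we have $Z_\e^{-1}\nu(q_\e\psi)\to\psi(e)1$ as $\e\to0$.

{\rm(ii)} If $r=s+d+2$ and $\psi\in\mathcal R_r$, then $\|q_\e\psi\|_{C^s}\to0$ as $\e\to0$.
\end{lem}
\begin{proof}
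(i) Write $\psi(g)=\langle\xi,\pi(g)\eta\rangle$, with $\pi$ acting on $V$. The operator $\alpha(q_\e\psi)-\psi(e)\alpha(q_\e)$ on $E_\lambda$ is the $(\xi,\eta)$ matrix element of the operator
$$\exp(-\e\Delta_{\alpha\otimes\pi}^{1/2})-\exp(-\e\sqrt\lambda)$$
on $E_\lambda\otimes V$. By Lemma~\ref{casimir}, the latter has norm at most $(\exp(\e c)-1)\exp(-\e\sqrt\lambda)$. Applying \eqref{norms} and summing over $\lambda$, we find
$$\|\nu(q_\e\psi)-\psi(e)Z_\e1\|\leq(\exp(\e c)-1)\,\|\xi\|\,\|\eta\|\,Z_\e.$$

(ii) We have $|\nabla^i\psi(g)|\leq C|g|^{r-i}$ for $i\leq s$. Together with \eqref{gauss} this gives $\|p_t\psi\|_{C^s}\leq Ct^{(r-s-d)/2}=Ct$ for $t\leq1$. For $t\geq1$ this norm is bounded. By \eqref{poisson},
$$\|q_\e\psi\|_{C^s}\leq C\e\int_0^\infty t^{-3/2}\min(t,1)\,dt,$$
and the integral is finite.
\end{proof}

\section{Decomposition of Smooth Derivations}

The theorem will first be proved for derivations which are \emph{$G$-finite}, in the sense that their translates $g\cdot\delta$ span a finite-dimensional space. For these it holds with an inner remainder. The general case then follows by approximation.

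\begin{pro}\label{diffop}
Let $\delta\colon A_\infty\to A$ be a continuous $G$-finite derivation. Then there are $h,c_1,\dots,c_N\in\A$ and $P_1,\dots,P_N\in U(\g_\C)$ such that
\begin{equation}\label{do}
\delta(y)=[h,y]-\sum_{b=1}^ND_{P_b}(y)c_b,\qquad y\in A_\infty.
\end{equation}
\end{pro}
\begin{proof}
Choose $m$ with $\delta\in\Lin_m$, and let $s$ and $r$ be as in Lemmas~\ref{rho} and~\ref{conc}. The subspace $\mathcal R_r\subseteq\mathcal R_1$ has finite codimension and is invariant under conjugation. Since $G$ is compact, it has an invariant complement $\Phi$ in $\mathcal R_1$. Let $\varphi_1,\dots,\varphi_N$ be a basis of $\Phi$. Each $\psi\in\mathcal R$ has a unique expansion
\begin{equation}\label{taylor}
\psi=\psi(e)+\sum_b\ell_b(\psi)\varphi_b+\psi',\qquad\psi'\in\mathcal R_r.
\end{equation}
The functional $\ell_b$ vanishes on $\mathcal R_r$, so it is a linear combination of derivatives at $e$. Therefore there is $P_b\in U(\g_\C)$ such that $\sum_a\ell_b(\psi_a)y_a=D_{P_b}(y)$ whenever \eqref{coact} holds. Put
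$$h_\e=Z_\e^{-1}\varrho_\delta(q_\e),\qquad c_{b,\e}=Z_\e^{-1}\varrho_\delta(q_\e\varphi_b).$$

Take $k=q_\e$ in \eqref{comm} and divide by $Z_\e$. By Lemma~\ref{conc}(i), the first sum on the right tends to $\sum_a\psi_a(e)\delta(y_a)=\delta(y)$. In the second sum expand each $\psi_a$ by \eqref{taylor}. The contributions of the remainders $\psi_a'$ tend to zero, by \eqref{order}, Lemma~\ref{conc}(ii) and the inequality $Z_\e\geq1$. Thus
\begin{equation}\label{lim}
\delta(y)=\lim_{\e\to0}\Bigl([h_\e,y]-\sum_bD_{P_b}(y)c_{b,\e}\Bigr),\qquad y\in\A.
\end{equation}

No bound on the coefficients in \eqref{lim} is needed, because they stay in a fixed finite-dimensional space. Indeed, let $W$ be the span of the translates of $\delta$. Since $q_\e$ is invariant under conjugation, \eqref{cov} shows that the map
$$W\otimes(\C1\oplus\Phi)\longrightarrow A,\qquad T\otimes\varphi\longmapsto\varrho_T(q_\e\varphi),$$
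is equivariant. Its image lies in the sum $F$ of those isotypic subspaces of $A$ whose types occur in $W\otimes(\C1\oplus\Phi)$. The space $F\subseteq\A$ is finite-dimensional and independent of $\e$.

The maps of the form \eqref{do} with $h,c_b\in F$ constitute a finite-dimensional space, which is therefore closed under pointwise convergence on $\A$. By \eqref{lim}, the equality \eqref{do} holds on $\A$ for some $h,c_b\in F$. It extends to $A_\infty$ by continuity.
\end{proof}

Assume from now on that $A$ is simple, and write $B=A_\infty$. By Lemma~\ref{app}, the algebra $B$ is simple and has center $\C1$. Let $\n$ be the space of those $X\in\g$ for which $D_X$ is an inner derivation of $B$, and let $\m=\n^\perp$. Both spaces are $\Ad(G)$-invariant, and hence are ideals. If $Y\in\m_\C$ and $D_Y=\ad h$ with $h\in B$, then $D_{\bar Y}=\ad(-h^*)$. The real and imaginary parts of $Y$ then lie in $\n$, and so $Y=0$.

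The next lemma belongs to Kharchenko's theory of differential identities \cite{Kh}. We include a proof of the case that we need.

\begin{lem}\label{khar}
Every derivation of the form \eqref{do} equals $D_Y+\ad h'$ for some $Y\in\m_\C$ and $h'\in B$.
\end{lem}
\begin{proof}
The algebra $\mathcal E=B\otimes B^{\rm op}$ is simple and has center $\C1$. It acts on $B$ by left and right multiplications. The Lie algebra $\m_\C$ acts on $\mathcal E$ by the derivations $D_Y\otimes\id+\id\otimes D_Y$, and the corresponding smash product $\mathcal D=\mathcal E\otimes U(\m_\C)$ acts on $B$. We filter $\mathcal D$ by the degree in $U(\m_\C)$. An element of degree $n$ has a leading symbol in $\mathcal E\otimes S^n(\m_\C)$. Let $(Y_i)$ be a basis of $\m$.

We first show the following.

\smallskip
$(*)$ \emph{If $Q\in\mathcal D$ has degree $n\geq1$ and leading symbol $1\otimes w$, then for some $z\in B$ the commutator $[Q,z\otimes1]$ is non-zero and has degree exactly $n-1$.}
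\smallskip

Write $Q=\widehat w+Q'$, where $\widehat w\in U(\m_\C)$ has symbol $w$. Let $\sum_\gamma t_\gamma\otimes Y^\gamma$ be the symbol of $Q'$ in degree $n-1$, the $Y^\gamma$ being monomials. The symbol of $[Q,z\otimes1]$ in degree $n-1$ is
$$\sum_i(D_{Y_i}z\otimes1)\otimes\frac{\partial w}{\partial Y_i}+\sum_\gamma[t_\gamma,z\otimes1]\otimes Y^\gamma.$$
Choose $\gamma$ so that the coefficients $a_i$ of $Y^\gamma$ in $\partial w/\partial Y_i$ are not all zero, and put $Y=\sum_ia_iY_i$. If the displayed symbol vanished for all $z$, we would have $D_Yz\otimes1=[z\otimes1,t_\gamma]$. Applying $\id\otimes\tau$ would show that $D_Y$ is inner, although $Y\neq0$. This proves $(*)$.

Next, $\mathcal D$ acts faithfully. Otherwise let $n$ be the least degree of a non-zero element of the kernel. Then $n\geq1$, because $\mathcal E$ is simple. The symbols of degree $n$ of elements of the kernel, together with zero, form an $\mathcal E$-subbimodule of $\mathcal E\otimes S^n(\m_\C)$. Take a non-zero element of it with the fewest monomials. By simplicity we may make one of its coefficients equal to $1$. Its commutators with $\mathcal E$ then have fewer monomials, and so vanish. Hence it has the form $1\otimes w$. Now $(*)$ contradicts the choice of $n$.

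Let $\delta$ be a derivation of the form \eqref{do}. The operators $D_X$ with $X\in\n$ are given by elements of $\mathcal E$, so $\delta$ is given by an element $Q\in\mathcal D$. By faithfulness, the Leibniz rule becomes
$$[Q,z\otimes1]=\delta(z)\otimes1,\qquad[Q,1\otimes z]=1\otimes\delta(z).$$
If $Q$ has degree $n\geq1$, these relations show that its leading symbol commutes with $\mathcal E$, and so has the form $1\otimes w$. Then $(*)$ gives $n=1$. In all cases $Q=Y+t$ with $Y\in\m_\C$ and $t\in\mathcal E$. Applying $\id\otimes\tau$ to the first relation we obtain $\delta=D_Y+\ad h'$, with $h'=(\id\otimes\tau)(t)$.
\end{proof}

\begin{thm}\label{main}
Let a compact Lie group $G$ act ergodically on a simple unital C*-algebra $A$, and let $\delta\colon A_\infty\to A$ be any derivation.

{\rm(i)} There is a unique $Y\in\m_\C$ such that $\delta-D_Y$ is approximately inner.

{\rm(ii)} There are $m\geq0$, elements $h_n\in A_\infty$ and numbers $\e_n\to0$ such that
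$$\|\delta(y)-D_Y(y)-[h_n,y]\|\leq\e_n|y|_m,\qquad y\in A_\infty.$$

{\rm(iii)} If $\delta$ is a *-derivation, then $Y\in\m$ and the $h_n$ can be chosen skew-adjoint. In particular \eqref{sakai} holds.

{\rm(iv)} If $\delta$ is $G$-finite, then $\delta-D_Y$ is inner.
\end{thm}
\begin{proof}
By Lemma~\ref{app}, $\delta$ is continuous. Choose $l$ so that $\Lin_l$ contains $\delta$ and all $D_X$. By the Peter--Weyl theorem there are non-negative $f_n\in\mathcal R$ of integral one such that the measures $f_n\,dg$ converge weakly to the point mass at $e$. The maps
$$\delta_n(y)=\int_Gf_n(g)\,(g\cdot\delta)(y)\,dg$$
are $G$-finite derivations. They are bounded in $\Lin_l$ and tend to $\delta$ pointwise. Hence they tend to $\delta$ in the norm of $\Lin_m$, where $m=l+1$.

Let $\mathcal I$ be the closure of $\{\ad h:h\in B\}$ in $\Lin_m$. By Proposition~\ref{diffop} and Lemma~\ref{khar}, each $\delta_n$ belongs to $\mathcal I+\{D_Y:Y\in\m_\C\}$. This space is closed, being the sum of a closed subspace and a finite-dimensional one. So it contains $\delta$. This proves (ii) and the existence in (i).

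For uniqueness, suppose that $Y\in\m_\C$ and $\ad h_n\to D_Y$ pointwise on $A_\infty$, with $h_n\in A$. By the Banach--Steinhaus theorem the sequence is equicontinuous. Choose $f\in\mathcal R$ such that $\int f(g)\Ad(g)\,dg$ is the identity of $\g_\C$. Averaging the translates against $f$, we find that $\ad(\alpha(f)h_n)\to D_Y$ pointwise. But $\alpha(f)A$ is a finite-dimensional subspace of $\A$. Thus $D_Y$ is an inner derivation of $B$, and $Y=0$.

The involution $\delta\mapsto{*}\delta{*}$ sends $D_Y$ to $D_{\bar Y}$ and $\ad h$ to $\ad(-h^*)$. If $\delta$ is a *-derivation, uniqueness gives $Y=\bar Y$, and we may replace $h_n$ by $(h_n-h_n^*)/2$. Finally, (iv) follows from Proposition~\ref{diffop}, Lemma~\ref{khar} and uniqueness.
\end{proof}

\section{Constructions of Counterexamples}

Both constructions use the familiar winding number obstruction. If $\tau$ is a trace and $u$ is a smooth unitary, then $\tau(u^*[h,u])=0$ for all $h$. Hence
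\begin{equation}\label{obst}
\tau\bigl(u^*\widetilde\delta(u)\bigr)=0
\end{equation}
for every approximately inner $\widetilde\delta$.

\begin{pro}\label{ex1}
There are an ergodic action of $\R\times\T$ on a simple unital C*-algebra $A$ and a *-derivation $\delta\colon A_\infty\to A_\infty$ which has no decomposition \eqref{sakai}.
\end{pro}
\begin{proof}
Furstenberg \cite{F} constructed a minimal homeomorphism of $\T^2$ with more than one invariant probability measure. Its suspension is a minimal flow $\phi_t$ on a compact metric space $K$, with two distinct invariant probability measures $\mu_1,\mu_2$.

The map $\phi_t$ is minimal for all but countably many $t$. Indeed, if $t\neq0$ and $\phi_t$ has a proper minimal set, then the stabilizer of this set is a lattice $a\Z$ containing $t$. The translates of the set give a factor map $K\to\R/a\Z$, and so an eigenfunction of the flow with frequency $1/a$. There are only countably many such frequencies, since $L^2(K,\mu_1)$ is separable.

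Fix $t$ with $\phi_t$ minimal. The crossed product $A=C(K)\rtimes_{\phi_t}\Z$ is simple. Let $u$ be its canonical unitary. Let $\R$ act by the flow on $C(K)$, fixing $u$, and let $\T$ act by the dual action. The fixed elements are the flow-invariant continuous functions, so the action is ergodic. The smooth elements are the sums $\sum_ny_nu^n$ in which the $y_n$ are smooth along the flow and, for each $l$, the norms of their $l$-th derivatives decrease rapidly in $n$.

Choose a real function $f$, smooth along the flow, with $\mu_1(f)\neq\mu_2(f)$. Let $\delta$ be the generator of the one-parameter group which fixes $C(K)$ and sends $u$ to $\exp(isf)u$. Then $\delta(u^n)=if_nu^n$, where $\pm f_n$ is a sum of $|n|$ translates of $f$. So $\delta$ is defined on $A_\infty$ and preserves it.

For $X\in\g$ we have $D_X(u)=icu$ with $c\in\R$. If $\tau_j$ is the trace determined by $\mu_j$, then
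$$\tau_j\bigl(u^*(\delta-D_X)(u)\bigr)=i\bigl(\mu_j(f)-c\bigr).$$
This cannot vanish for both $j=1$ and $j=2$.
\end{proof}

That example depends on the presence of two traces. The next one has a single trace, and all the generators $D_X$ have winding number zero on the unitary which is tested.

\begin{thm}\label{ex2}
There are an ergodic action of a Lie group $\R^{12}\rtimes\Z$ on a simple unital nuclear C*-algebra $A$ with a unique tracial state, and a *-derivation $\delta\colon A_\infty\to A_\infty$, such that $\delta$ has no decomposition \eqref{sakai}.
\end{thm}
\begin{proof}
Let $\Lambda=\Z[1/2]$, and let
$$\Sigma=\bigl\{x\in\T^\Z:\ x_{j+1}^2=x_j\text{ for all }j\bigr\}$$
be the dyadic solenoid. The group $\Lambda$ acts by $(r\cdot x)_j=\exp(2\pi ir2^{-j})x_j$. This is a free action by translations through a dense subgroup. Hence $A=C(\Sigma)\rtimes\Lambda$ is simple, unital and nuclear, and its only tracial state $\tau$ comes from the Haar measure. The canonical unitaries are normalized by $(u_r^*fu_r)(x)=f(r\cdot x)$. An element $y\in A$ is determined by its formal series $\sum_ru_ry_r$, with $y_r\in C(\Sigma)$.

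Let $e_j$, with $j\in\Z/6\Z$, be the standard basis of $\C^6=\R^{12}$. Define
$$c(x,r)=\sum_{j\in\Z}2^{j/2}\bigl(\exp(2\pi ir2^{-j})-1\bigr)x_j\,e_j.$$
This is an equivariant form of Assouad's snowflake embedding \cite{A}. For fixed $r\in\Lambda$ the terms with $j$ large and negative vanish, and the series converges uniformly in $x$. Let $\sigma$ be the automorphism $(\sigma x)_j=x_{j-1}$ of $\Sigma$, and let $Me_j=\sqrt2\,e_{j+1}$. Direct substitution gives
\begin{gather}
c(x,r+r')=c(r'\cdot x,r)+c(x,r'),\label{cocycle}\\
\sigma(r\cdot x)=(2r)\cdot\sigma x,\qquad c(\sigma x,2r)=Mc(x,r).\label{scale}
\end{gather}

We claim that
\begin{equation}\label{snow}
|r|\leq2|c(x,r)|^2.
\end{equation}
For $r\neq0$ choose $j$ with $1/4<|r|2^{-j}\leq1/2$. The $j$-th term has modulus at least $\sqrt2\cdot2^{j/2}$. The other terms in the same coordinate have indices $j+6l$ and $j-6l$, with $l\geq1$. Their moduli are at most $\pi8^{-l}2^{j/2}$ and $2\cdot8^{-l}2^{j/2}$ respectively. Therefore
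$$|c(x,r)|\geq\Bigl(\sqrt2-\frac{\pi+2}7\Bigr)2^{j/2}\geq\frac23\,2^{j/2}.$$
Since $2^j\geq2|r|$, the claim follows.

Let $v\cdot c$ denote the real scalar product on $\R^{12}$. By \eqref{cocycle}, the formulas
$$\alpha_v(f)=f,\qquad\alpha_v(u_r)=u_r\exp\bigl(iv\cdot c(\,\cdot\,,r)\bigr)$$
define a strongly continuous action of $\R^{12}$. By \eqref{scale} there is an automorphism $\theta$ of $A$ with $\theta(f)=f\circ\sigma^{-1}$ and $\theta(u_r)=u_{2r}$, and it satisfies $\theta\alpha_v\theta^{-1}=\alpha_{v'}$, where $v'=(M^{-1})^{t}v$. We obtain an action of $G=\R^{12}\rtimes\Z$.

This action is ergodic. By \eqref{snow}, an element fixed by all $\alpha_v$ has $y_r=0$ for $r\neq0$, and so lies in $C(\Sigma)$. The automorphism $\sigma$ acts on the non-trivial characters of $\Sigma$ with infinite orbits. Hence a $\theta$-invariant function is constant.

Let $\delta$ be the generator of the one-parameter group $\beta_t(u_rf)=\exp(itr)u_rf$. We show that $A_\infty$ lies in its domain. Choose a Schwartz function $k$ on $\R^{12}$ such that $\eta(\xi)=\int k(v)\exp(iv\cdot\xi)\,dv$ equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. For $y\in A_\infty$ put
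$$y^{(n)}=\int k(v)\,\alpha_{2^{-n}v}(y)\,dv.$$
The function $k$ has integral one, and its moments of positive order vanish. By Taylor's formula, $\|y-y^{(n)}\|\leq8^{-n}N(y)$ for a continuous seminorm $N$ on $A_\infty$. On the other hand
$$y^{(n)}_r(x)=\eta\bigl(2^{-n}c(x,r)\bigr)\,y_r(x),$$
and by \eqref{snow} this vanishes for $|r|>8\cdot4^n$. So the $\beta$-spectrum of $y^{(n)}$ lies in $[-8\cdot4^n,8\cdot4^n]$. Bernstein's inequality gives
$$\|\delta(y^{(0)})\|\leq C\|y\|,\qquad\|\delta(y^{(n+1)}-y^{(n)})\|\leq C\,2^{-n}N(y).$$
Since $\delta$ is closed, it is defined and continuous on $A_\infty$. It commutes with the $\alpha_v$, and therefore maps $A_\infty$ into itself.

The unitary $u_1$ is smooth. The characters $x\mapsto x_j$ have mean zero, so for each $v\in\R^{12}=\g$,
$$\tau\bigl(u_1^*D_v(u_1)\bigr)=i\int_\Sigma v\cdot c(x,1)\,dx=0,\qquad\tau\bigl(u_1^*\delta(u_1)\bigr)=i.$$
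By \eqref{obst}, no derivation $\delta-D_v$ is approximately inner.
\end{proof}

\section{Concluding Remarks}

In the situation of Theorem~\ref{main}, the *-derivations modulo the approximately inner ones form a space of dimension $\dim\g-\dim\n$. Thus at most $\dim G$ independent outer directions exist, and all of them are supplied by the group. Moreover $\tau\delta=0$ for every derivation $\delta\colon A_\infty\to A$, since this holds for the $D_Y$ and for inner derivations. Hence $\tau(\delta(y)z)=-\tau(y\delta(z))$ for smooth $y$ and $z$, and $\delta$ is closable, both in $A$ and in $L^2(A,\tau)$.

The proof of Proposition~\ref{diffop} does not use simplicity. For every ergodic action of a compact Lie group, each continuous $G$-finite derivation is a differential operator with $G$-finite coefficients. Compactness enters through the finite dimension of the space $F$, and through the convergence of the series which defines $\varrho_\delta$.

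The group in Proposition~\ref{ex1} is connected, while the algebra in Theorem~\ref{ex2} has a unique trace. We have not decided whether \eqref{sakai} can fail when both of these additional conditions are imposed at once.

\appendix
\section{Simplicity and Automatic Continuity}

The facts below are standard in the subject; see \cite{L,BEJ,B}. The argument for continuity goes back to Ringrose \cite{R}. We give the proof in the case used above.

\begin{lem}\label{app}
Let a compact Lie group act ergodically on a simple unital infinite-dimensional C*-algebra $A$.

{\rm(i)} The algebra $A_\infty$ is simple and has center $\C1$.

{\rm(ii)} Every derivation $\delta\colon A_\infty\to A$ is continuous.
\end{lem}
\begin{proof}
(i) A non-zero ideal of $A_\infty$ is dense in $A$, and so contains an element which is invertible in $A$. The inverse of a smooth element is smooth. Hence the ideal contains $1$. A central element of $A_\infty$ is central in $A$, and is therefore a scalar.

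(ii) There is a self-adjoint $a\in A_\infty$ with infinite spectrum. Suppose not. By Baire's theorem, for some $n$ the Gram determinant $\det\bigl(\tau(a^{i+j})\bigr)_{0\leq i,j\leq n}$ vanishes on a non-empty open set of smooth self-adjoint elements. It is a polynomial in $a$, so it vanishes on all of them, and by density on all self-adjoint elements of $A$. Then every self-adjoint element has finite spectrum, which is impossible in an infinite-dimensional C*-algebra.

Applying smooth functions with disjoint supports to $a$, we obtain non-zero self-adjoint $b_n\in A_\infty$ with $b_nb_l=0$ for $n\neq l$.

The limits in $A$ of sequences $\delta(z_i)$, where $z_i\to0$ in $A_\infty$, form a closed ideal. By the closed graph theorem and simplicity, it suffices to show that this ideal does not contain $1$. If it does, each map $y\mapsto\delta(b_n^2y)$ is discontinuous. We can then choose $y_n\in A_\infty$ with
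$$|b_ny_n|_n\leq2^{-n},\qquad\|\delta(b_n^2y_n)\|>n\bigl(\|b_n\|+\|\delta(b_n)\|\bigr).$$
The sum $y=\sum_nb_ny_n$ converges in $A_\infty$, and $b_ny=b_n^2y_n$. Hence
$$n\bigl(\|b_n\|+\|\delta(b_n)\|\bigr)<\|\delta(b_n)\|\,\|y\|+\|b_n\|\,\|\delta(y)\|$$
for every $n$, which is false for large $n$.
\end{proof}

\end{document}
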